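\documentclass[a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\upshape(\roman*),itemsep=1pt}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Computing growth functions of braid monoids with small matrices and generating random braids in linear time}
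\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the number of positive braids on $n$ strands of length $\ell$ with respect to the simple elements is determined, to any given relative error, by a matrix whose size is bounded independently of $n$.
We deduce the asymptotics of the growth rate, and a method for generating an exactly uniform braid of length $\ell$ in expected time $O(n\ell)$.
For exact counting, we reduce the time from $p(n)^3$ to $p(n)$, up to polynomial factors, where $p$ is the partition function.
\end{abstract}


\section{Introduction}\label{S:Intro}

Let $B_n^+$ be the braid monoid on $n\ge3$ strands, generated by its $n!$ simple elements.
Write $a_{n,\ell}$ for the number of elements of geodesic length $\ell$, and $b_{n,\ell}$ for the number of those of length at most $\ell$.
The \emph{growth function} of $B_n^+$ and its \emph{growth rate} are
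\[
 \sum_{\ell\ge0}a_{n,\ell}\,t^\ell
 \qquad\text{and}\qquad
 \lambda_n=\lim_{\ell\to\infty}a_{n,\ell}^{1/\ell}\;.
\]

Charney's automata~\cite{Charney} show that the growth function is rational and express it by a matrix with $2^{n-1}$ rows.
Dehornoy~\cite{Dehornoy} and, independently, Gebhardt~\cite{Gebhardt} reduced the number of rows to the number $p(n)$ of partitions of~$n$.
Gebhardt computes his matrix in time $p(n)^3n^{O(1)}=O(2198^{\sqrt n})$ by counting bipartite graphs.

Less is known about the dependence on $n$.
Dehornoy deduced from~\cite{CSV} that the numbers $b_{n,2}$ are generated by the reciprocal of a Bessel function.
Hivert, Novelli and Thibon~\cite{HNT} proved his conjecture that the characteristic polynomial for $n$ strands divides that for $n+1$ strands.
They also observed that the whole transition matrix is the reciprocal of a Bessel function in the sense of~\cite{NT}; this observation is our starting point.
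For the growth rate, one has the trivial bound $\lambda_n\le n!$, and alternating permutations give a lower bound of order $n!\,(4/\pi^2)^n$; cf.~\cite{KR}.
\smallskip

The problem that motivates~\cite{Gebhardt} is to generate a uniformly random braid of length $\ell$.
If length is measured in the atoms, this can be done in polynomial time~\cite{GGM}.
For the simple elements, it is easy to extend a normal form by a uniformly chosen admissible factor~\cite{MQ}, but the resulting braid is not uniform.
General methods for regular languages~\cite{BG} are linear in $\ell$, but their cost grows with the size of the automaton.
We know of no earlier method, for generation or for approximate counting, that is polynomial in $n$.
\smallskip

In this paper, we remove the dependence on $p(n)$ from both problems.
For each large $r$, a matrix with at most $p(0)+\dots+p(r)$ rows gives $\ln b_{n,\ell}$ up to an error $O(\ell C^{2r}/r!)$, where $C$ is an absolute constant.
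In consequence, $a_{n,\ell}$ can be computed with relative error $\eps$ in time $(\ln n)^{O(1)}e^{O(\sqrt{\ln(\ell/\eps)})}$ (Theorem~\ref{T:Approx}).
If $\rho=1.44579\ldots$ is the smallest zero of $J_0(2\sqrt z)$, then, uniformly in $\ell\ge2$,
\[
 \lambda_n=\frac{1+O(1/n)}{\sqrt{e\rho}\;J_1(2\sqrt\rho)}\cdot\frac{n!}{\rho^n}
 \qquad\text{and}\qquad
 a_{n,\ell}=\big(\sqrt e+O(1/n)\big)\,n!\,\lambda_n^{\ell-1}
\]
(Theorem~\ref{T:Asymptotics}).
An \emph{exactly} uniform braid of length $\ell$ can be generated, without precomputation, in an expected number of $O(n\ell)$ word operations (Theorem~\ref{T:Random}).
This is optimal, since the output consists of $\ell$ permutations of $n$ points.
We also compute $a_{n,\ell}$ exactly in time $p(n)n^{O(1)}\ell^3=O(13.01^{\sqrt n}\ell^3)$ (Theorem~\ref{T:Exact}).

The main idea is to let the transition matrix act on class functions of the symmetric group.
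In these coordinates, the entries decay rapidly away from the identity, and the matrix is close to one of rank one.
For random generation, we realise a multiple of the same matrix by a Markov chain that is easy to simulate and survives each step with probability about $e^{-1/2}$.

Section~\ref{S:Counting} contains the counting results, which do not involve braids.
Section~\ref{S:Background} collects standard facts on normal forms.
We treat the growth function in Section~\ref{S:Growth} and random generation in Section~\ref{S:Random}.
Section~\ref{S:Feasibility} discusses practical aspects and what remains open.

All implied constants are absolute and effective.
Outside Section~\ref{S:Random}, time is measured in bit operations.


\section{Counting bipartite graphs and pairs of permutations}\label{S:Counting}

Let $[n]=\{1,\dots,n\}$.
For a word or permutation $x$ of length $n$, let $\Des(x)=\{i\mid x(i)>x(i+1)\}$.
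Cutting $[n]$ after each element of a set $R\subseteq[n-1]$ yields the \emph{blocks} of $R$.
The subgroup of $\Sym_n$ that preserves every block is denoted by $\Sym_R$.

We use standard facts on symmetric functions~\cite[Chapter~7]{Stanley}.
The complete, elementary and power sum functions are written $\hh$, $\ee$ and $\pp$; an index $R$ stands for the partition formed by the sizes of the blocks of $R$.
For $f$ of degree $n$, the Hall product $\langle\hh_R,f\rangle$ is the coefficient in $f$ of a monomial with these sizes as exponents.
The ribbon function $\rr_I$ is the generating function of the words with descent set $I$, so $\hh_R=\sum_{I\subseteq R}\rr_I$.

We identify $f$ with the class function $f(\pi)=f(\nu)=\langle f,\pp_\nu\rangle$, where $\nu$ is the cycle type of $\pi\in\Sym_n$.
If $z_\nu$ is the order of the centraliser of $\pi$, then $f=\sum_\nu f(\nu)\pp_\nu/z_\nu$.
Moreover, $\ee_R(\pi)=\sgn(\pi)\hh_R(\pi)$ and
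\begin{equation}\label{E:Frobenius}
 \langle f,g\rangle=\frac1{n!}\sum_{\pi\in\Sym_n}f(\pi)g(\pi)\;,
 \qquad
 \langle\hh_R,f\rangle=\frac1{|\Sym_R|}\sum_{\pi\in\Sym_R}f(\pi)\;.
\end{equation}
Finally, let $P(r)=p(0)+\dots+p(r)$.
By~\cite{HR}, one has $p(r)=O\big(e^{\pi\sqrt{2r/3}}\big)$, and hence $P(r)=e^{O(\sqrt r)}$.

\subsection{Bipartite graphs}

For partitions $\alpha,\beta$ of $n$, let $N_{\alpha,\beta}=\langle\ee_\alpha,\hh_\beta\rangle$.
This is the number of simple vertex-labelled bipartite graphs with degree sequences $\alpha$ and $\beta$, which is tabulated in~\cite{Gebhardt}.
The matrix $N$ can be applied without being tabulated.

\begin{proposition}\label{P:FastN}
Over a commutative ring in which the inverses of $1,\dots,n$ are given, a vector can be multiplied by $N$ using $p(n)n^{O(1)}$ ring operations.
\end{proposition}
\begin{proof}
If $\hh_\beta=\sum_\nu B_{\nu,\beta}\pp_\nu$, then $N=B^t\,\mathrm{diag}\big(\sgn(\nu)z_\nu\big)\,B$.
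It is thus enough to multiply by $B$ and by $B^t$.

Let $\EE$ be the set of vectors $a$ of $n$ non-negative integers with $\sum_kka_k\le n$, and let $V$ be the span of the monomials $y_1^{a_1}\cdots y_n^{a_n}$ with $a\in\EE$.
The set $\EE$ is closed under decreasing coordinates, and $|\EE|=P(n)\le(n+1)p(n)$.
Let $M$ be the $\EE\times\EE$ matrix that evaluates elements of $V$ at the points of $\EE$.

We treat $M$ one coordinate at a time, as in~\cite{HS}.
One has $i^j=\sum_kX_{i,k}Y_{k,j}$, where $X_{i,k}=\binom ik$ and $Y_{k,j}$ is the number of surjections from $[j]$ to $[k]$.
These matrices are lower and upper triangular, with diagonal entries $1$ and $k!$, respectively.
Let $X^{(i)}$ and $Y^{(i)}$ be the $\EE\times\EE$ matrices that act by $X$ and $Y$ on the $i$th coordinate and fix the others.
In $M_{a,b}=\sum_c\prod_iX_{a_i,c_i}Y_{c_i,b_i}$, only vectors $c$ below both $a$ and $b$ contribute, and all vectors below $a$ or $b$ lie in $\EE$.
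Hence
\[
 M=X^{(1)}\cdots X^{(n)}\,Y^{(1)}\cdots Y^{(n)}\;.
\]
Each factor is triangular and invertible, with at most $n+1$ non-zero entries in each row.
So $M$, $M^{-1}$ and their transposes can be applied with $O(n^2|\EE|)$ operations.

Now $\hh_k=H_k(\pp_1,\dots,\pp_k)$, where $H_k=\sum_{\nu\vdash k}y_{\nu_1}y_{\nu_2}\cdots/z_\nu\in V$.
Multiplying by $B$ amounts to performing the substitutions $y_k\mapsto H_k$ for $k=1,\dots,n$, in this order.
The $k$th substitution preserves $V$, and its matrix is
\[
 \sum_{j=0}^nM^{-1}\,\mathrm{diag}(MH_k)^j\,M\,Z_{k,j}\;,
\]
where $Z_{k,j}:V\to V$ extracts the coefficient of $y_k^j$.
This matrix and its transpose can be applied with $O(n^3|\EE|)$ operations, which proves the claim.
\end{proof}

\subsection{Pairs of permutations}

The following identity goes back to~\cite{CSV}; see~\cite{HNT,NT} for this form.

\begin{lemma}\label{L:Bessel}
With $I$ and $R$ ranging over the subsets of $[n-1]$, one has
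\[
 \sum_I\rr_I\otimes\hh_I=\sum_R(-1)^{n-1-|R|}\,\hh_R\otimes\ee_R
 =[z^n]\Big(\sum_{k\ge0}(-z)^k\,\hh_k\otimes\ee_k\Big)^{-1}.
\]
\end{lemma}
\begin{proof}
The first equality follows from $\rr_I=\sum_{R\subseteq I}(-1)^{|I|-|R|}\hh_R$ and $\ee_R=\sum_{I\supseteq R}(-1)^{n-1-|I|}\hh_I$.
For the second, expand the geometric series.
\end{proof}

For any $n\ge0$, let $\Omega_n=\{(\tau,\sigma)\in\Sym_n^2\mid\Des(\sigma)\subseteq\Des(\tau)\}$ and $w_n=|\Omega_n|/n!^2$.
As $\rr_I(1)$ counts the permutations with descent set $I$, Lemma~\ref{L:Bessel} gives
\[
 \sum_{n\ge0}w_nz^n=\frac1{J(z)}\;,\qquad\text{where}\quad J(z)=\sum_{k\ge0}\frac{(-z)^k}{k!^2}=J_0(2\sqrt z)\;.
\]
The zeros of $J$ are positive and simple, the first two being $\rho=1.44579\ldots$ and $7.61\ldots$~\cite{Watson}.
Hence
\begin{equation}\label{E:wn}
 w_n=\kappa\rho^{-n}+O(3^{-n})\;,\qquad
 \kappa=\frac{-1}{\rho J'(\rho)}=\frac1{\sqrt\rho\,J_1(2\sqrt\rho)}\;.
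\end{equation}
Since $w_n>0$, the numbers $\rho^nw_n$ lie between two positive constants.

\begin{notation}
For $\pi\in\Sym_n$, let $|\pi|$ be $n$ minus the number of cycles of $\pi$.
Let $\gamma_j=\rho^{j-1}J^{(j)}(\rho)/J'(\rho)$, and let $\gamma(\pi)$ be the product of the $\gamma_j$ over the cycle lengths $j$ of $\pi$, taken with multiplicity.
For $\pi,\pi'\in\Sym_n$, define
\[
 K(\pi,\pi')=\frac1{|\Omega_n|}\sum_{I\subseteq[n-1]}\rr_I(\pi)\,\hh_I(\pi')\;.
\]
\end{notation}

Thus $K(1,1)=1$, $\gamma_1=1$ and $\gamma_j=O(\rho^j)$.
The equation $zJ''+J'+J=0$ shows that $\gamma_2=-1$.

\begin{lemma}\label{L:Few}
If $\Sym_R$ contains $q$ transpositions, it has at most $q^d/d!$ elements with $|\pi|=d$.
The elements of $\Sym_n$ with $|\pi|\le r$ have at most $P(r)$ cycle types.
\end{lemma}
\begin{proof}
The polynomial $\sum_{\pi\in\Sym_k}y^{|\pi|}=\prod_{i<k}(1+iy)$ is bounded coefficientwise by $\exp\big(\binom k2y\big)$; take the product over the blocks.
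For the second claim, subtracting $1$ from every cycle length gives a partition of $|\pi|$ that determines the cycle type.
\end{proof}

\begin{proposition}\label{P:Kernel}
There is an integer $C\ge1$ such that, for all $n$ and all $\pi,\pi'\in\Sym_n$, one has $|\gamma(\pi)|\le C^{|\pi|}$ and, with $d=|\pi|+|\pi'|$,
\[
 \Big|n^dK(\pi,\pi')-\sgn(\pi')\gamma(\pi)\gamma(\pi')\Big|\le\frac{C^d}n\;.
\]
\end{proposition}
\begin{proof}
The first bound and the case $d=0$ are clear, so assume $d\ge1$.
Let $j_1,\dots,j_a$ be the lengths of the non-trivial cycles of $\pi$, with sum $s$, and let $j_{a+1},\dots,j_c$ be those of $\pi'$, with sum $s'$.
Then $s+s'=d+c$ and $1\le c\le\min\{d,n\}$.
For $t\in\mathbb{C}^c$, put $\|t\|=\sum_i2^{j_i}|t_i|$ and
\[
 \sum_kU_ku^k=\exp\Big(u+\sum_{i\le a}t_iu^{j_i}\Big)\;,\qquad
 \sum_kU'_ku^k=\exp\Big(u+\sum_{i>a}t_iu^{j_i}\Big)\;,
\]
\[
 F(z,t)=\sum_k(-z)^kU_kU'_k\;,\qquad G(t)=[z^n]\,\frac1{F(z,t)}\;.
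\]
The specialisation $\hh_k\mapsto U_k$ sends $\pp_1$ to $1$, and $\pp_j$ to $j\sum_{i\le a,\,j_i=j}t_i$ for $j\ge2$.
If $f$ has degree $n$, the coefficient of $t_1\cdots t_a$ in its image is therefore $f(\pi)/(n-s)!$.
The same holds for $\ee_k\mapsto U'_k$ and $\pi'$, up to the factor $\sgn(\pi')$.
By Lemma~\ref{L:Bessel},
\begin{equation}\label{E:Kcoeff}
 K(\pi,\pi')=\sgn(\pi')\,\frac{(n-s)!}{n!}\,\frac{(n-s')!}{n!}\;[t_1\cdots t_c]\,\frac{G(t)}{w_n}\;.
\end{equation}

For $\|t\|\le1$, Cauchy's estimate on $|u|=2$ shows that $U_k$ and $U'_k$ equal $1/k!+O(2^{-k}\|t\|)$.
So $F$ is holomorphic for $|z|<4$, and for $|z|\le3$ one has $F=J+O(\|t\|)$ and $\partial_zF=J'+O(\|t\|)$.
On this disc, $J(z)/(z-\rho)$ is bounded away from $0$.
By Rouch\'e's theorem, there is an absolute constant $\eta\in(0,\frac12)$ such that the following holds for $\|t\|\le2\eta$.
The function $F(\cdot,t)$ has exactly one zero $\zeta(t)=\rho+O(\|t\|)$ in the disc, $|\zeta(t)-\rho|\le\frac14$, and both $\partial_zF(\zeta(t),t)$ and the values of $F$ on $|z|=3$ are bounded away from $0$.
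In particular, $\zeta$ is holomorphic, and the residue theorem gives
\begin{equation}\label{E:Residue}
 G(t)=-\frac{\zeta(t)^{-n-1}}{\partial_zF(\zeta(t),t)}+O(3^{-n})\;.
\end{equation}
At $t=0$ one has $\partial F/\partial t_i=z^{j_i}J^{(j_i)}(z)$, so $\partial\zeta/\partial t_i=-\rho\gamma_{j_i}$.
The function $\ln(\rho/\zeta)$ is bounded on $\|t\|\le2\eta$.
Applying Cauchy's estimate on each complex line through $0$, we obtain
\[
 \ln\frac\rho{\zeta(t)}=\sum_i\gamma_{j_i}t_i+O(\|t\|^2)\qquad\text{for }\|t\|\le\eta\;.
\]

Now consider the torus $|t_i|=\eta\,2^{-j_i}/n$, on which $\|t\|=\eta c/n\le\eta$.
There one has $n\sum_i\gamma_{j_i}t_i=O(c)$ and $n\|t\|^2\le c^2/n\le c$, so \eqref{E:wn} and \eqref{E:Residue} yield
\[
 \Big|\frac{G(t)}{w_n}-\exp\Big(n\sum_i\gamma_{j_i}t_i\Big)\Big|\le\frac{e^{O(c)}}n\;.
\]
Cauchy's estimate on the torus then shows that
\[
 \Big|n^{-c}\,[t_1\cdots t_c]\frac{G(t)}{w_n}-\gamma(\pi)\gamma(\pi')\Big|
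 \le\frac{e^{O(c)}\eta^{-c}2^{d+c}}n\le\frac{e^{O(d)}}n\;.
\]
Finally, $x=n^s(n-s)!/n!$ satisfies $1\le x\le e^s$, because $n!/(n-s)!\ge n!^{s/n}\ge(n/e)^s$.
As $1-1/x\le s^2/n$, one has $0\le x-1\le s^2e^s/n$, and likewise for $s'$.
Substituting these estimates in \eqref{E:Kcoeff} completes the proof.
\end{proof}

\begin{corollary}\label{C:Entries}
For $r,L\ge1$, one can compute $\rho^nw_n$, and $n^{|\pi|+|\pi'|}K(\pi,\pi')$ for all pairs of cycle types with $|\pi|,|\pi'|\le r$, to within $2^{-L}$ in time $(L\ln n)^{O(1)}e^{O(\sqrt r)}$.
\end{corollary}
\begin{proof}
In the preceding proof, use one variable $t_j$ for all $j$-cycles of $\pi$ and one variable $t'_j$ for all $j$-cycles of $\pi'$, where $2\le j\le r+1$.
If $\mm$ and $\mm'$ list the numbers of these cycles, the coefficient in \eqref{E:Kcoeff} becomes $\mm!\,\mm'!$ times that of $t^{\mm}t'^{\mm'}$.
Give $t_j$ and $t'_j$ the weight $j-1$, and discard all monomials of weight greater than $r$ in $t$ or in $t'$.
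This leaves $P(r)^2$ monomials, and
\begin{equation}\label{E:Nilpotent}
 [t^{\mm}t'^{\mm'}]F=\frac1{\mm!\,\mm'!}\sum_{k\ge s,s'}\frac{(-z)^k}{(k-s)!\,(k-s')!}\;,
 \qquad
 \frac1F=\sum_{i=0}^{2r}\frac{(J-F)^i}{J^{i+1}}\;.
\end{equation}

Dropping the error terms in \eqref{E:wn} and \eqref{E:Residue} changes the required numbers by at most $e^{O(r)}(\rho/3)^n$, by Cauchy's estimate on the torus used above.
If this bound exceeds $2^{-L-1}$, then $n=O(L+r)$, and we evaluate \eqref{E:Nilpotent} modulo $z^{n+1}$ in exact arithmetic.

Otherwise we compute the main term of \eqref{E:Residue}.
It is a contour integral of $-z^{-n-1}/F$ over $|z-\rho|=\frac12$.
With $z=\rho(1+y)$, it therefore equals, coefficientwise in $t$ and $t'$,
\[
 -\rho^{-n}\,[y^{-1}]\;(1+y)^{-n-1}\sum_{i=0}^{2r}\frac{(J-F)^i}{J^{i+1}}\;.
\]
The factor $\rho^{-n}$ cancels from the required numbers.
As the pole has order at most $2r+1$, only the first $2r+2$ Taylor coefficients in $y$ of each series are needed, and the evaluation takes $e^{O(\sqrt r)}$ arithmetic operations.
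The residue is a polynomial of degree $O(r)$ in $\kappa$ and these Taylor coefficients.
Its arguments, and the sum of the absolute values of its coefficients, are bounded by $\exp\big((r\ln n)^{O(1)}\big)$, so a precision of $L+(r\ln n)^{O(1)}$ bits suffices.
The simple zero $\rho$ and the Taylor coefficients of the series in \eqref{E:Nilpotent} can be computed in time polynomial in the precision.
\end{proof}


\section{Garside normal forms and descent sets}\label{S:Background}

The material in this section is standard; see~\cite{Charney,Dehornoy,EM}.
The simple elements of $B_n^+$ can be identified with the permutations in such a way that $x$ has finishing set $\Des(x)$ and starting set $\Des(x^{-1})$.
The Garside element $\Delta$ has descent set $[n-1]$.
Let
\[
 D_R=\{x\in\Sym_n\mid\Des(x^{-1})\subseteq R\}\;.
\]
A sequence $(x_1,\dots,x_\ell)$ is \emph{normal} if $x_{i+1}\in D_{\Des(x_i)}$ for all $i<\ell$.
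We allow trivial factors; they can only occur at the end.
Multiplication is a bijection from the normal sequences with $\ell$ terms to the elements of length at most $\ell$, and the length is exactly $\ell$ if and only if $x_\ell\ne1$.

The \emph{$R$-word} of $\tau\in\Sym_n$ is the word whose $i$th letter is $k$ if $\tau(i)$ lies in the $k$th block of $R$.

\begin{lemma}\label{L:Std}
There is a unique $[\tau]_R\in D_R$ with the same $R$-word as $\tau$, and its descent set is that of this word.
The fibres of $\tau\mapsto[\tau]_R$ have size $|\Sym_R|$.
If $R\subseteq R'$, then $\Des([\tau]_R)\subseteq\Des([\tau]_{R'})\subseteq\Des(\tau)$.
\end{lemma}
\begin{proof}
One has $x\in D_R$ if and only if the elements of each block appear in increasing order in $x(1)\cdots x(n)$.
So $[\tau]_R$ is obtained by reading the $R$-word and replacing each letter $k$ by the least unused element of the $k$th block.
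This preserves descents.
The fibres are the cosets $\Sym_R\tau$.
Finally, the $R$-word is the image of the $R'$-word under a weakly increasing map, which cannot create descents.
\end{proof}

In particular, $|D_R|=n!/|\Sym_R|\ge n$ for $R\neq\emptyset$.
Hence $a_{n,\ell}\ge(n-1)a_{n,\ell-1}$ for $\ell\ge1$, and summing gives
\begin{equation}\label{E:BallSphere}
 b_{n,\ell}\ge(n-1)\,b_{n,\ell-1}\;.
\end{equation}


\section{Growth function and growth rate}\label{S:Growth}

\begin{notation}\quad
\begin{enumerate}
\item Let $g_m(R)$ be the number of normal sequences $(x_1,\dots,x_m)$ with $x_1\in D_R$, and let $g_0(R)=1$.
\item Let $W$ be the diagonal matrix, indexed by the partitions of $n$, whose entry at a partition with $k$ parts is $(-1)^{n-k}$ times the number of its distinct rearrangements.
\item Let $\mu=|\Omega_n|/n!=n!\,w_n$.
For a class function $\chi$, let $(A\chi)(\pi)=\sum_{\pi'\in\Sym_n}K(\pi,\pi')\chi(\pi')$.
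With $\delta$ the indicator function of $1\in\Sym_n$, put
\[
 s_m(R)=\sum_{\pi\in\Sym_R}(A^m\delta)(\pi)\qquad\text{and}\qquad s_m=(A^m\delta)(1)\;.
\]
\end{enumerate}
\end{notation}

\begin{proposition}\label{P:Transfer}\quad
\begin{enumerate}
\item The number $b_{n,\ell}$ is the entry of $N(WN)^\ell$ in row $(1,\dots,1)$ and column $(n)$.
\item One has $g_{m+1}(R)=\mu^mg_1(R)\,s_m(R)$. In particular, $b_{n,\ell}=n!\,\mu^{\ell-1}s_{\ell-1}$ for $\ell\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Phi f=\sum_I\langle\hh_I,f\rangle\,\rr_I$.
By Lemma~\ref{L:Std}, exactly $\langle\hh_R,\rr_I\rangle$ elements of $D_R$ have descent set $I$, so $g_{m+1}(R)=\sum_I\langle\hh_R,\rr_I\rangle g_m(I)$.
As $\langle\hh_R,\hh_n\rangle=1$, induction gives
\[
 g_m(R)=\langle\hh_R,\Phi^m\hh_n\rangle\;.
\]
By Lemma~\ref{L:Bessel}, the matrix of $\Phi$ in the basis $(\hh_\alpha)$ is $WN$.
Since $b_{n,\ell}=g_\ell([n-1])$ and $\hh_{[n-1]}=\ee_1^n$, this proves (i).
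By \eqref{E:Frobenius}, one has $\Phi=\mu A$.
Moreover, $\Phi\hh_n=\sum_I\rr_I=\pp_1^n=n!\,\delta$, so (ii) follows from the second formula in \eqref{E:Frobenius}.
\end{proof}

\begin{theorem}\label{T:Exact}
The numbers $a_{n,1},\dots,a_{n,\ell}$ can be computed exactly in time $p(n)n^{O(1)}\ell^3=O(13.01^{\sqrt n}\ell^3)$.
The matrix $WN$ can be written down in time $p(n)^2n^{O(1)}$.
\end{theorem}
\begin{proof}
Choose a prime $q$ with $n<q\le2n$, and work modulo $q^{n\ell}>n!^\ell\ge b_{n,\ell}$.
By Proposition~\ref{P:Transfer}\,(i), we need $\ell+1$ applications of Proposition~\ref{P:FastN}.
Each ring operation, including the handling of indices, takes time $n^{O(1)}\ell^2$, and $e^{\pi\sqrt{2/3}}<13.01$.
For the second claim, apply $N$ to each basis vector modulo $q^n$, noting that $0\le N_{\alpha,\beta}\le n!$.
\end{proof}

\begin{example}\label{X:B4}
For $B_4^+$, order the partitions as $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$. Then
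\[
 W=\mathrm{diag}(-1,2,1,-3,1)\;,\qquad
 N=\begin{pmatrix}0&0&0&0&1\\0&0&0&1&4\\0&0&1&2&6\\0&1&2&5&12\\1&4&6&12&24\end{pmatrix}.
\]
One obtains $b_{4,1}=24$, $b_{4,2}=211$, $b_{4,3}=1380$ and $\lambda_4=3+\sqrt6$.
\end{example}

We now turn to the operator $A$, with the aim of discarding most of its rows and columns.

\begin{notation}
For a real class function $\chi$ on $\Sym_n$, let
\[
 \|\chi\|=\max_\pi\;(n/C)^{|\pi|}\,|\chi(\pi)|\;.
\]
Let $\xi(\pi)=\gamma(\pi)n^{-|\pi|}$, so that $\|\xi\|=1$.
Define $\psi(\chi)=(A\chi)(1)$ and $E\chi=A\chi-\psi(\chi)\xi$.
Let $\Pi_r\chi$ agree with $\chi$ where $|\pi|\le r$ and vanish elsewhere, and put $\eps_r=C^{2r}/r!$.
\end{notation}

\begin{lemma}\label{L:RankOne}\quad
\begin{enumerate}
\item One has $|\psi(\chi)|+n\|E\chi\|=O(\|\chi\|)$. If $\Pi_r\chi=0$, the bound improves to $O(\eps_r\|\chi\|)$.
\item One has $\psi(\xi)=e^{-1/2}+O(1/n)$.
\end{enumerate}
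\end{lemma}
\begin{proof}
By Proposition~\ref{P:Kernel},
\[
 |K(1,\pi')|\le2\Big(\frac Cn\Big)^{|\pi'|}
 \quad\text{and}\quad
 \big|K(\pi,\pi')-\xi(\pi)K(1,\pi')\big|\le\frac2n\Big(\frac Cn\Big)^{|\pi|+|\pi'|}.
\]
Hence $|\psi(\chi)|$ and $n\|E\chi\|$ are at most $2\|\chi\|\sum(C/n)^{2|\pi'|}$, the sum being over the support of $\chi$.
By Lemma~\ref{L:Few}, at most $m_d=n^{2d}/(2^dd!)$ permutations have $|\pi'|=d$.
They contribute at most $(C^2/2)^d/d!$ to the sum, and (i) follows.

In the same way, $\psi(\xi)=\sum_\pi\sgn(\pi)\gamma(\pi)^2n^{-2|\pi|}+O(1/n)$.
The number of products of $d$ disjoint transpositions is
\[
 \frac{n(n-1)\cdots(n-2d+1)}{2^dd!}\ge\Big(1-\frac{2d^2}n\Big)m_d\;,
\]
and for these $\sgn(\pi)\gamma(\pi)^2=(-1)^d$.
At most $2d^2m_d/n$ other permutations have $|\pi|=d$.
The sum thus differs from $\sum_{d\ge0}(-1/2)^d/d!=e^{-1/2}$ by at most $\frac1n\sum_{d\ge0}2d^2(1+C^{2d})/(2^dd!)=O(1/n)$.
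\end{proof}

We normalise the iteration of $A$ by setting
\[
 \Psi(\chi)=\frac{A\chi}{\psi(\chi)}=\xi+\frac{E\chi}{\psi(\chi)}\;.
\]
Starting from $\chi_0=\chi_0^{(r)}=\delta$, define
\[
 \chi_{m+1}=\Psi(\chi_m)\,,\quad\theta_m=\psi(\chi_m)\,,\qquad
 \chi^{(r)}_{m+1}=\Psi(\Pi_r\chi^{(r)}_m)\,,\quad\theta^{(r)}_m=\psi(\Pi_r\chi^{(r)}_m)\,.
\]
Then $\theta_0=1$, $s_m=\theta_0\cdots\theta_{m-1}$ and $\chi_m=A^m\delta/s_m$.

\begin{proposition}\label{P:Contraction}
There are constants $C_1$, $n_0\ge2C_1$ and $r_0\ge n_0$ such that the following holds for $n\ge n_0$, $r\ge r_0$ and $m'\ge m\ge1$.
\begin{enumerate}
\item $\|\chi_m\|\le2$ and $\theta_m=e^{-1/2}+O(1/n)$, and both $\theta_m$ and $\theta_m^{(r)}$ are at least $\frac12$.
\item $\|\chi_m-\chi_{m'}\|+|\theta_m-\theta_{m'}|=O\big((C_1/n)^m\big)$.
\item $\|\chi_m-\chi_m^{(r)}\|+|\theta_m-\theta_m^{(r)}|=O(\eps_r)$.
\end{enumerate}
\end{proposition}
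\begin{proof}
Let $\mathcal{U}=\{\chi\mid\|\chi\|\le2,\ \psi(\chi)\ge\frac12\}$, and note that $\delta\in\mathcal{U}$.
For $\chi,\chi'\in\mathcal{U}$, Lemma~\ref{L:RankOne}\,(i) gives $\|\Psi(\chi)-\xi\|=O(1/n)$ and
\begin{equation}\label{E:Lipschitz}
 \|\Psi(\chi)-\Psi(\chi')\|=O\Big(\|E(\chi-\chi')\|+\frac{|\psi(\chi-\chi')|}n\Big)\;.
\end{equation}
If $\|\chi-\xi\|=O(1/n)$, the lemma also gives $\psi(\chi)=e^{-1/2}+O(1/n)$ and $\psi(\Pi_r\chi)=\psi(\chi)+O(\eps_r)$.
As $e^{-1/2}>\frac12$, both $\Psi$ and $\Pi_r\Psi$ map $\mathcal{U}$ to itself when $n$ and $r$ are large.
This proves (i).

By \eqref{E:Lipschitz}, $\Psi$ has a Lipschitz constant $C_1/n$ on $\mathcal{U}$, which proves (ii).
Finally, write $\chi_m-\Pi_r\chi^{(r)}_m=(\chi_m-\chi^{(r)}_m)+(\chi^{(r)}_m-\Pi_r\chi^{(r)}_m)$ and apply the two bounds of Lemma~\ref{L:RankOne}\,(i) to the two summands.
With \eqref{E:Lipschitz}, this gives
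\[
 n\|\chi_{m+1}-\chi^{(r)}_{m+1}\|+|\theta_m-\theta^{(r)}_m|=O\big(\|\chi_m-\chi^{(r)}_m\|+\eps_r\big)\;,
\]
and (iii) follows by induction if $n_0$ is large enough.
\end{proof}

\begin{theorem}\label{T:Asymptotics}
As $n\to\infty$, one has, uniformly in $\ell\ge2$,
\[
 \lambda_n=\frac\kappa{\sqrt e}\cdot\frac{n!}{\rho^n}\,\big(1+O(1/n)\big)
 \qquad\text{and}\qquad
 a_{n,\ell}=\sqrt e\;n!\,\lambda_n^{\ell-1}\big(1+O(1/n)\big)\;,
\]
where $\kappa/\sqrt e=0.9716\ldots$\,.
The second formula also holds for $b_{n,\ell}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{P:Contraction}, the $\theta_m$ converge to a limit $\theta=e^{-1/2}+O(1/n)$, and $\sum_{m\ge1}|\ln(\theta_m/\theta)|=O(1/n)$.
Hence
\begin{equation}\label{E:sm}
 s_m=\theta^{m-1}e^{O(1/n)}\qquad\text{for all }m\ge1\text{ and }n\ge n_0\;.
\end{equation}
Proposition~\ref{P:Transfer}\,(ii) now gives $b_{n,\ell}=\theta^{-1}n!\,(\mu\theta)^{\ell-1}e^{O(1/n)}$, and $a_{n,\ell}/b_{n,\ell}=1+O(1/n)$ by \eqref{E:BallSphere}.
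Thus $\lambda_n=\mu\theta$, and the claims follow with \eqref{E:wn}.
\end{proof}

\begin{remark}
The ratios $\lambda_n/(n\lambda_{n-1})$ therefore converge to $1/\rho=0.69166\ldots$, which is close to, but different from, $\ln2$.
In Example~\ref{X:B4}, one already has $\lambda_4/\mu=0.619\ldots$, compared with $e^{-1/2}=0.606\ldots$\,.
\end{remark}

Let $T_{n,r}$ be the matrix of $\Pi_rA\Pi_r$ on the image of $\Pi_r$.
It is indexed by the cycle types with $|\pi|\le r$, and its entries are $K(\alpha,\beta)\,n!/z_\beta$.
We write $1$ for the cycle type of the identity.

\begin{lemma}\label{L:ComputeChi}
Let $n\ge n_0$, $m\ge0$ and $L\ge1$.
One can compute $\theta_m$, and $(n/C)^{|\pi|}\chi_m(\pi)$ for all cycle types with $|\pi|\le L$, to within $2^{-L}$ in time $(\ln n)^{O(1)}e^{O(\sqrt L)}$, apart from reading $m$.
\end{lemma}
\begin{proof}
As $\eps_r=O(2^{-r})$, Proposition~\ref{P:Contraction} allows us to choose $r=L+O(1)$, to replace $m$ by $\min\{m,r\}$, and to compute $\theta^{(r)}_m$ and $\Pi_r\chi_m^{(r)}$ instead.
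This takes at most $r+1$ multiplications by $T_{n,r}$, which has $e^{O(\sqrt r)}$ entries.
In the coordinates $(n/C)^{|\pi|}\chi(\pi)$, these entries are the numbers of Corollary~\ref{C:Entries} multiplied by $C^{|\beta|-|\alpha|}n^{-2|\beta|}n!/z_\beta$.
These factors are bounded by Lemma~\ref{L:Few}, and $n!/z_\beta$ can be computed from a falling factorial with at most $2r$ terms.
Each step of the iteration has a bounded Lipschitz constant, so a precision of $O(r)$ bits suffices.
\end{proof}

\begin{theorem}\label{T:Approx}
Let $n\ge3$ and $\ell\ge2$.
\begin{enumerate}
\item For $r\ge r_0$, the matrix $T_{n,r}$ has at most $p(0)+\dots+p(r)$ rows, and
\[
 \ln b_{n,\ell}=\ln\Big(n!\,\mu^{\ell-1}\big(T_{n,r}^{\,\ell-1}\big)_{1,1}\Big)+O\Big(\frac{\ell\,C^{2r}}{r!}\Big)\;.
\]
\item For $0<\eps\le\frac12$, the numbers $\ln a_{n,\ell}$ and $\ln b_{n,\ell}$ can be computed deterministically to within $\eps$ in time $(\ln n)^{O(1)}e^{O(\sqrt{\ln(\ell/\eps)})}$.
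\end{enumerate}
\end{theorem}
\begin{proof}
(i) The size is given by Lemma~\ref{L:Few}.
If $n<n_0$, then $\Pi_r$ is the identity and there is no error.
Otherwise $(T_{n,r}^m)_{1,1}=\theta_0^{(r)}\cdots\theta_{m-1}^{(r)}$, and the claim follows from Propositions~\ref{P:Transfer}\,(ii) and~\ref{P:Contraction}.

(ii) Let $L$ exceed $\log_2(\ell/\eps)$ by a suitable constant, and first assume $n\ge n_0$. One has
\[
 \ln b_{n,\ell}=\ell\ln n!+(\ell-1)\ln w_n+\sum_{m=0}^{\ell-2}\ln\theta_m
 \qquad\text{and}\qquad
 \frac{a_{n,\ell}}{b_{n,\ell}}=1-\frac1{\mu\,\theta_{\ell-2}}\ge\frac12\;.
\]
So it suffices to know $\ln n!$, $\ln w_n$ and the $\ln\theta_m$ to within $O(2^{-L})$.
By Proposition~\ref{P:Contraction}\,(ii), we may replace $\theta_m$ by $\theta_L$ for $m>L$.
The numbers $\theta_0,\dots,\theta_L$ are given by Lemma~\ref{L:ComputeChi}, and $\ln w_n$ by Corollary~\ref{C:Entries}.
We compute $\ln n!$ directly if $n\le L$, and from $L$ terms of Stirling's series otherwise.

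For each of the finitely many $n<n_0$, both $a_{n,\ell}$ and $b_{n,\ell}$ are the sum of the entries of the $(\ell-1)$st power of a fixed non-negative matrix.
Repeated squaring in $L$-bit floating point arithmetic involves no subtraction, so its relative error is $O(\ell\,2^{-L})$.
\end{proof}


\section{Generating random braids}\label{S:Random}

In this section, time is measured on a random access machine whose words have $\Theta(\ln(n\ell))$ bits and which can draw a random word at unit cost.
Operations on longer numbers are charged their bit cost.

We need two standard devices.
The first is lazy evaluation, which is used for random generation in~\cite{DZ}.
The second is Doob's transform, implemented by rejection.

\begin{lemma}\label{L:Coin}
Let $T\ge1$. If $x\in[0,1]$ can be computed to within $2^{-L}$ in time $Te^{O(\sqrt L)}$ for every $L\ge1$, then an event of probability exactly $x$ can be simulated in expected time $O(T)$.
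\end{lemma}
\begin{proof}
We decide whether $Z<x$, where $Z$ is uniform in $[0,1]$.
For $L=1,2,\dots$, compare the first $L$ bits of $Z$ with the approximation of $x$, and stop once they differ by more than $2^{1-L}$.
Stage $L+1$ is reached only if $|Z-x|\le2^{2-L}$, and $\sum_L2^{-L}e^{O(\sqrt L)}$ converges.
\end{proof}

\begin{lemma}\label{L:Doob}
Consider a Markov chain with initial state $o$ that may be killed at each step.
Let $f_m(x)$ be the probability of surviving $m$ steps from $x$, and assume that $f_m(x)\le f_m(o)\ne0$ for all $x$ and $m$.
Starting at $o$, perform rounds $i=1,\dots,M$, in each of which the following trial is repeated until it succeeds:
\begin{quote}
Simulate one step from the current state. If it survives and leads to $y$, then succeed and move to $y$ with probability $f_{M-i}(y)/f_{M-i}(o)$.
\end{quote}
The resulting path has the law of the chain conditioned on surviving $M$ steps.
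The expected number of trials in round $i$ is at most $f_{i-1}(o)f_{M-i}(o)/f_M(o)$.
\end{lemma}
\begin{proof}
Let $Q$ be the transition kernel.
In round $i$, a trial from $x$ succeeds with probability $f_{M-i+1}(x)/f_{M-i}(o)$, and the new state has the law
\[
 Q(x,dy)\,f_{M-i}(y)/f_{M-i+1}(x)\;.
\]
The product of these kernels telescopes, which proves the first claim.
It also shows that the state at the start of round $i$ has the law $Q^{i-1}(o,dx)f_{M-i+1}(x)/f_M(o)$.
Integrating the reciprocal of the success probability against this law gives the second claim.
\end{proof}

\begin{proposition}\label{P:Pairs}
A uniform element $(\tau,\sigma)$ of $\Omega_n$ can be generated in expected time $O(n)$.
The size $\Lambda$ of the largest block of $\Des(\sigma)$ satisfies $\Pr(\Lambda\ge k)=O(n\rho^k/k!)$.
\end{proposition}
\begin{proof}
Consider the chain on $[0,1]^2$ that starts at $o=(0,0)$, moves from $(u,v)$ to an independent uniform point $(u',v')$, and is killed if $u'<u$ and $v'<v$.
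Given $n$ independent uniform points $(u_i,v_i)$, let $\sigma$ and $\tau$ record the ranks of the $u_i$ and of the $-v_i$, respectively.
These permutations are independent and uniform, and the chain survives if and only if $(\tau,\sigma)\in\Omega_n$.
Hence $f_m(o)=w_m$, and it suffices to condition on surviving $n$ steps.

One has $f_m(u,v)=w_m-\int_0^u\!\int_0^vf_{m-1}\le w_m$.
Induction and \eqref{E:wn} give
\[
 \frac{f_m(u,v)}{w_m}=\sum_{k=0}^m\frac{(-uv)^k}{k!^2}\,\frac{w_{m-k}}{w_m}=J(\rho uv)+O\big((\rho/3)^m\big)\;.
\]
Using the middle expression if $m=O(L)$ and the last one otherwise, we obtain this ratio to within $2^{-L}$ in time polynomial in $L$, from $L+O(1)$ bits of $u$ and $v$.
We generate the bits of all coordinates only when they are needed.
Comparing a new coordinate with the previous one inspects two bits on average.
By Lemma~\ref{L:Coin}, a trial thus takes expected time $O(1)$ from any state.
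By Lemma~\ref{L:Doob}, the expected number of trials is at most $\sum_iw_{i-1}w_{n-i}/w_n=O(n)$.

It remains to sort the coordinates.
For $i<j$, ignoring the conditions that involve the $i$th or the $j$th point shows that the conditional density of $(u_i,u_j)$ is at most $w_{i-1}w_{j-i-1}w_{n-j}/w_n=O(1)$.
So $u_i$ and $u_j$ agree in their first $k$ bits with probability $O(2^{-k})$.
Distribute the $u_i$ into buckets according to their first $\lceil\log_2n\rceil$ bits, using $O(1)$ random words for each, and compare all pairs within a bucket bit by bit from there on.
The expected time is $O(n)+n^2\sum_{k\ge\log_2n}O(2^{-k})=O(n)$.
The $v_i$ are treated in the same way.

Similarly, the conditional probability that $u_{i+1}<\dots<u_{i+k}$ is at most $w_iw_{n-i-k}/(k!\,w_n)=O(\rho^k/k!)$.
Summing over $i$ proves the last claim.
\end{proof}

We now define a Markov chain $\mathfrak{M}$ on $\Sym_n$ with initial state $\Delta$.
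In a state with descent set $R$, draw a uniform element $(\tau,\sigma)$ of $\Omega_n$ and compute $y=[\tau]_R$.
The chain moves to $y$ if $\Des(\sigma)\subseteq\Des(y)$, and is killed otherwise.

\begin{proposition}\label{P:Chain}\quad
\begin{enumerate}
\item From a state with descent set $R$, the chain $\mathfrak{M}$ survives $m$ steps with probability $s_m(R)$, and $s_m(R)\le s_m$.
\item Let $\Delta=x_0,x_1,\dots,x_{\ell-1}$ be a path of $\mathfrak{M}$ conditioned on surviving $\ell-1$ steps, and choose $x_\ell$ uniformly in $D_{\Des(x_{\ell-1})}$.
Then $(x_1,\dots,x_\ell)$ is a uniformly random normal sequence.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $y\in D_R$.
There are $|\Sym_R|=n!/g_1(R)$ permutations $\tau$ with $[\tau]_R=y$, and $g_1(\Des(y))$ permutations $\sigma$ with $\Des(\sigma)\subseteq\Des(y)$.
By Lemma~\ref{L:Std}, one has $\Des(y)\subseteq\Des(\tau)$, so \emph{every} such pair lies in $\Omega_n$.
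The probability of moving to $y$ is therefore
\[
 \frac{g_1(\Des(y))}{\mu\,g_1(R)}\;.
\]
Thus a normal sequence $(x_1,\dots,x_m)$ with $x_1\in D_R$ is followed with probability $g_1(\Des(x_m))/(\mu^mg_1(R))$.
The sum of these probabilities is $g_{m+1}(R)/(\mu^mg_1(R))$, which equals $s_m(R)$ by Proposition~\ref{P:Transfer}\,(ii).
A uniform choice of the next factor cancels the term $g_1(\Des(x_m))$, which proves (ii).

For the inequality, run a second copy of the chain from $\Delta$, using the same pairs $(\tau,\sigma)$.
By Lemma~\ref{L:Std} and induction, its descent sets contain those of the first copy.
So it survives whenever the first copy does.
\end{proof}

\begin{theorem}\label{T:Random}
Given $n\ge3$ and $\ell\ge1$, the normal form of an exactly uniform element of length $\ell$ in $B_n^+$ can be generated in expected time $O(n\ell)$.
The same is true for the elements of length at most $\ell$.
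\end{theorem}
\begin{proof}
By \eqref{E:BallSphere}, at least half of the normal sequences have $x_\ell\ne1$, so it suffices to generate a uniform normal sequence.
For any fixed regular language, a uniform word of length $\ell$ can be generated with an expected number of $O(\ell)$ bit operations~\cite{BG}.
This settles the finitely many cases $n<n_0$.

For $n\ge n_0$, we apply Lemma~\ref{L:Doob} to $\mathfrak{M}$ with $M=\ell-1$.
We then take $x_\ell=[\tau]_{\Des(x_{\ell-1})}$ for a uniform $\tau\in\Sym_n$.
The result is uniform by Proposition~\ref{P:Chain} and Lemma~\ref{L:Std}.
By \eqref{E:sm}, the expected number of trials in round $i$ is at most $s_{i-1}s_{M-i}/s_M=O(1)$.
We must show that a trial takes expected time $O(n)$ from any state.

A step of $\mathfrak{M}$ takes expected time $O(n)$, by Proposition~\ref{P:Pairs} and the proof of Lemma~\ref{L:Std}.
Suppose that it survives and leads to $y$, and let $R=\Des(y)$.
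As $\Des(\sigma)\subseteq R$, all blocks of $R$ have size at most $\Lambda$.
We count the blocks of each size in time $O(n)$.
With $m=M-i$, we have to accept with probability
\[
 \frac{s_m(R)}{s_m}=\sum_{\pi\in\Sym_R}\chi_m(\pi)\;.
\]
Since $\Sym_R$ contains at most $n\Lambda$ transpositions, Lemma~\ref{L:Few} gives
\[
 \sum_{\pi\in\Sym_R,\;|\pi|=d}\Big(\frac Cn\Big)^d\le\frac{(C\Lambda)^d}{d!}\;.
\]
As $\|\chi_m\|\le2$, omitting the terms with $|\pi|>r$ causes an error of at most $2^{1-r}e^{2C\Lambda}$.
Replacing the remaining terms by the approximations from Lemma~\ref{L:ComputeChi}, with precision $2^{-r}$, adds at most $2^{-r}e^{C\Lambda}$.
To achieve the precision $2^{-L}$, we can thus take $r=O(L+\Lambda)$.

We also need the number of elements of $\Sym_R$ of each cycle type with $|\pi|\le r$.
Their generating polynomial is the product of the corresponding polynomials for the blocks, truncated to at most $P(r)$ monomials, and its coefficients are at most $n^{2r}$.
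There are at most $\Lambda$ distinct factors, whose powers we compute by repeated squaring.
Altogether, the acceptance probability is obtained to within $2^{-L}$ in time $(\ln n)^{O(1)}e^{O(\sqrt\Lambda)}e^{O(\sqrt L)}$.
By Lemma~\ref{L:Coin}, the decision takes expected time $O\big((\ln n)^{c}e^{c\sqrt\Lambda}\big)$ for some constant $c$.

The law of $\Lambda$ does not depend on the state.
By Proposition~\ref{P:Pairs}, the mean of $e^{c\sqrt\Lambda}$ is at most
\[
 e^{c\sqrt{\ln n}}+O\Big(\sum_{k>\ln n}e^{c\sqrt k}\,\frac{(e\rho)^k}{k!}\Big)=O\big(e^{c\sqrt{\ln n}}\big)\;.
\]
As $(\ln n)^ce^{c\sqrt{\ln n}}=O(n)$, the proof is complete.
\end{proof}

\begin{corollary}
For $n\ge4$, a uniform element of the ball or of the sphere of radius $\ell\ge1$ in the braid group $B_n$, with respect to the simple elements and their inverses, can be generated in expected time $O(n\ell)$.
\end{corollary}
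\begin{proof}
Each element is uniquely of the form $\Delta^{-j}y$ with $j\ge0$ and $y\in B_n^+$, where $j=0$ or $\Delta$ is not a prefix of $y$.
Its length is the maximum of $j$ and the length of $y$~\cite{Charney,CM}.
Choose $j\in\{0,\dots,\ell\}$ and a normal sequence $(y_1,\dots,y_\ell)$ uniformly, and repeat until $\Delta^{-j}y_1\cdots y_\ell$ is of this form and lies in the required set.
This is certainly the case if $y_1\ne\Delta$ and $y_\ell\ne1$.
By \eqref{E:BallSphere}, that event has probability at least $1-2b_{n,\ell-1}/b_{n,\ell}\ge\frac13$.
\end{proof}


\section{Feasibility and open questions}\label{S:Feasibility}

We have not implemented the algorithms, so the comparison with~\cite{Gebhardt} concerns asymptotic bounds only.
The method of Theorem~\ref{T:Exact} is fully explicit.
Theorems~\ref{T:Approx} and~\ref{T:Random} use constants such as $C$ and $n_0$, which can be extracted from the proofs but which we have not evaluated.

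The chain $\mathfrak{M}$ also gives a simpler generator that does not use $C$ or $n_0$.
Call a sequence in $\Omega_n$ \emph{good} if $\mathfrak{M}$ survives when driven by it.
The coupling in Proposition~\ref{P:Chain} shows that both halves of a good sequence are good.
So a uniform good sequence can be obtained by generating two halves recursively, and discarding both if their concatenation is not good.
By \eqref{E:sm}, each attempt succeeds with probability $e^{-1/2}+O(1/n)$.
For large $n$ this exceeds $0.55$, and the expected time is $O(n\ell^2)$.

Two questions on exact counting remain open.
We do not know whether $a_{n,\ell}$ can be computed exactly in time polynomial in $n$, even for $\ell=3$; Theorem~\ref{T:Approx} provides only about $(\ln n)^2$ leading digits in polynomial time.
Nor have we determined the degree of the denominator of the growth function, which governs the least size of a matrix that represents it exactly.


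\end{document}
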